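\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,amsfonts}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\cG}{\mathcal{G}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cQ}{\mathcal{Q}}

\begin{document}
\title[The cotangent bundle to the Grassmann variety]%
{The cotangent bundle to the Grassmann variety: a proof by one matrix identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Lakshmibai's theorem that the cotangent
bundle to the Grassmann variety is compactified by a Schubert variety
in a two-step affine flag variety. A block matrix identity exhibits
the general point of the Schubert cell as a cotangent vector, and the
theorem follows by comparing dimensions.
\end{abstract}

\maketitle

\section{Introduction}
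We work over an algebraically closed field $K$ of any characteristic.
For $1\le d\le n-1$, write $G_{d,n}$ for the variety of $d$-planes in
$K^n$. Lusztig realized the closures of nilpotent orbits, first for
matrices \cite{lus81} and then for cyclic quivers \cite{lus90}, as open
subsets of affine Schubert varieties. By work of Strickland \cite{st},
the conormal varieties to determinantal varieties are among these orbit
closures. Guided by these facts, Lakshmibai \cite{la} constructed, for
$K=\mathbb{C}$, an embedding $\phi$ of $T^*G_{d,n}$ in a two-step affine
flag variety. She proved that the closure of its image is a Schubert
variety $X(\kappa_d)$.

The earlier proofs known to us all show that the image of $\phi$ lies in
$X(\kappa_d)$, and this requires information about $X(\kappa_d)$ in
advance. In \cite{la}, it comes from Weyl group computations: a certain
word for $\kappa_d$ is reduced, $\kappa_d$ is a minimal coset
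representative, and $X(\kappa_d)$ is stable under $SL_n(K[[t]])$.
Lakshmibai, Ravikumar and Slofstra \cite{lrs} found a shorter argument,
which covers all cominuscule Grassmannians (see \cite{ls1} for arbitrary
characteristic). They show that $X(\kappa_d)$ is a homogeneous fibre
bundle, using a Billey--Postnikov decomposition and a criterion of
Richmond and Slofstra \cite{rs}. They then compare affine roots to
identify a cotangent space with an open cell in a fibre. Lakshmibai and
Singh \cite{ls2} recover the theorem from a study of all partial flag
varieties of $SL_n$, in which they describe by tableaux the smallest
Schubert variety containing the image, and compute its dimension as a
Coxeter length.

We prove the opposite inclusion: \emph{the general point of
$X(\kappa_d)$ lies in the image of $\phi$}. In this direction one needs
to know only the Schubert cell, and nothing about its boundary or its
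stability under $SL_n$. Two steps of row reduction give $2d(n-d)$
coordinates on the cell. One matrix identity shows that a point of the
cell is a cotangent vector whenever a certain square block of its
coordinates is invertible. Since $T^*G_{d,n}$ is irreducible of dimension
$2d(n-d)$, the theorem follows (Theorem \ref{ctgt}). The proof uses no
roots, reduced words, Bruhat order or fibrations of Schubert varieties.
We treat only type $\mathbf{A}$, as in \cite{la}.

The ingredients are classical, and our contribution is the way they are
combined. The coordinates on the cell are the usual ones. The identity is
a block form of the Bruhat relation in $SL_2$. That relation is used, for
example, by Henderson \cite{he} to locate nilpotent orbits in the affine
Grassmannian; compare also the treatment of a generic cotangent vector in
\cite{ls2}. The description of $\phi$ by lattices goes back to Lusztig
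\cite{lus81} and to Mirkovi\'c and Vybornov \cite{mv}; see \cite[\S 3]{ls2}
for the comparison, and \cite{gr} for a recent use of such lattice
compactifications.

Definitions are collected in \S\ref{prelim}. In \S\ref{elt} we put
coordinates on the cell of $\kappa_d$, and in \S\ref{main} we give the
identity. In \S\ref{bundle} we check that $\phi$ is an embedding and
deduce the theorem.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Affine Schubert varieties}\label{prelim}
Let $G=SL_n(K)$, and let $B$ be its upper triangular subgroup. Let
$V_0\subset K^n$ be the span of the standard basis vectors
$e_1,\dots,e_d$, and let $P_d\subset G$ be its stabilizer, so that
$G/P_d=G_{d,n}$. The Lie algebra of the unipotent radical of $P_d$ is
$$u(P_d)=\{Y\in M_n(K)\mid YK^n\subset V_0,\ YV_0=0\}.$$
Put $A=K[[t]]$, $F=K((t))$, $\cG=SL_n(F)$, and
$$\cB=\{x\in SL_n(A)\mid x(0)\in B\},\qquad
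\cQ=\{x\in SL_n(A)\mid x(0)\in P_d\}.$$
In Kac--Moody terms, $\cQ$ is the parabolic subgroup that omits
$\alpha_0$ and $\alpha_d$.

We give $\cG/\cQ$ its usual structure of ind-variety (cf.\ \cite{ma},
\cite[Ch.~XIII]{ku}), which is as follows. The group $\cQ$ is the
stabilizer of the pair of lattices
$$E=A^n,\qquad E'=E+t^{-1}V_0,$$
so a coset $x\cQ$ may be identified with the pair $(xE,xE')$. For
$m\ge1$, consider the cosets whose two lattices lie between $t^mE$ and
$t^{-m}E$. Regarded as pairs of subspaces of $t^{-m}E/t^mE$, they form a
closed subvariety
$$Z_m\subset G_{mn,2mn}\times G_{mn+d,2mn},$$
on which $SL_n(A)$ acts through the algebraic group $SL_n(A/t^{2m}A)$.
The ind-variety $\cG/\cQ$ is the increasing union of the $Z_m$.

For a monomial matrix $w\in\cG$, the \emph{Schubert cell} is
$C(w)=\cB w\cQ/\cQ$. Its closure, a projective variety, is the
\emph{affine Schubert variety} $X(w)$.

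%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The element $\kappa_d$ and its cell}\label{elt}
Let $r=\min(d,n-d)$; in \cite{la} it is assumed that $r=d$. We write
$n\times n$ matrices in block form $x=(x_{ij})_{1\le i,j\le3}$, with
diagonal blocks of sizes $r$, $n-2r$, $r$. The middle block row and column
are absent if $n=2r$. The letter $I$ denotes an identity matrix of any
size. Put
$$\kappa_d=\begin{pmatrix}tI&0&0\\0&I&0\\0&0&t^{-1}I\end{pmatrix},
\qquad
p(a,b,c,z)=\begin{pmatrix}I&a&c+tz\\0&I&b\\0&0&I\end{pmatrix},$$
where $a,b,c,z$ have entries in $K$. Since
\begin{equation}\label{law}
p(a,b,c,z)\,p(a',b',c',z')=p(a+a',\,b+b',\,c+c'+ab',\,z+z'),
\end{equation}
the matrices $p(a,b,c,z)$ form a subgroup $U$ of $\cB$. As a variety, $U$
is an affine space of dimension $2r(n-2r)+2r^2=2d(n-d)$.

\begin{lem}\label{cell}
The morphism $\psi:U\to C(\kappa_d)$, $p\mapsto p\kappa_d\cQ$, is
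bijective. In particular, $\dim X(\kappa_d)=2d(n-d)$.
\end{lem}

\begin{proof}
Let $x\in\cB$. Then $\kappa_d^{-1}x\kappa_d=(t^{i-j}x_{ij})$, and this
matrix has entries in $A$ exactly when
\begin{equation}\label{stab}
t\mid x_{12},\qquad t\mid x_{23},\qquad t^2\mid x_{13}.
\end{equation}
In that case its value at $t=0$ is upper triangular, so it lies in $\cQ$.
Thus \eqref{stab} defines the stabilizer of $\kappa_d\cQ$ in $\cB$. This
stabilizer meets $U$ trivially, so $\psi$ is injective.

Given any $x\in\cB$, choose $a,b,c$ so that $y=p(a,b,c,0)^{-1}x$ is block
diagonal at $t=0$. Left multiplication by $p(0,0,0,-z)$ preserves $y(0)$
and replaces $y_{13}$ by $y_{13}-tzy_{33}$. As $t\mid y_{13}$ and
$y_{33}(0)$ is invertible, some $z$ makes this block divisible by $t^2$.
Then $p(a,b,c,z)^{-1}x$ satisfies \eqref{stab}, so $\psi$ is surjective.
\end{proof}

\begin{remark}
In \cite{la}, $\kappa_d$ is introduced as a product $w_1w_2$ in the affine
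Weyl group, and then identified with the matrix above. We use only the
matrix, but the agreement is quickly checked. Setting $e_{i+n}=t^{-1}e_i$,
view the affine Weyl group as a group of permutations of $\mathbb{Z}$
commuting with $i\mapsto i+n$. The element $w_1$ moves the interval $[1,d]$
past $[d+1,n]$, and $w_2$ moves $[d+1,n]$ past $[n+1,n+d]$. Thus
$$w_1(i)=i-d+n\epsilon(i),\qquad w_2(i)=i+d-n\epsilon(i),$$
where $\epsilon$ is the indicator function of $[1,d]+n\mathbb{Z}$. Hence
$w_1w_2(i)=i+n(\epsilon(i+d)-\epsilon(i))$. For $1\le i\le n$, this is
$i-n$ if $i\le r$, is $i+n$ if $i>n-r$, and is $i$ otherwise, as required.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The main Lemma}\label{main}

\begin{lem}\label{crucial}
If $\det z\ne0$, then
$$p(a,b,c,z)\,\kappa_d=g\,(I+t^{-1}Y)\,h$$
for some $g\in G$, $Y\in u(P_d)$ and $h\in\cQ$.
\end{lem}

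\begin{proof}
By \eqref{law}, $p(a,b,c,z)=p(a,b,c,0)\,p(0,0,0,z)$. The first factor is
in $G$ and can be absorbed in $g$, so we may take $a,b,c$ to be zero. The
left hand side is then
$$\begin{pmatrix}tI&0&z\\0&I&0\\0&0&t^{-1}I\end{pmatrix}
=\begin{pmatrix}0&0&z\\0&I&0\\-z^{-1}&0&0\end{pmatrix}
\begin{pmatrix}I&0&-t^{-1}z\\0&I&0\\0&0&I\end{pmatrix}
\begin{pmatrix}I&0&0\\0&I&0\\tz^{-1}&0&I\end{pmatrix}.$$
The last factor lies in $\cQ$. The middle one is $I+t^{-1}Y$ with
$Y\in u(P_d)$, because $r\le d\le n-r$. The first has entries in $K$, and
its determinant is $1$ because this is so for the other three matrices.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Cotangent bundle}\label{bundle}
The cotangent space to $G_{d,n}$ at $V$ is $\operatorname{Hom}(K^n/V,V)$.
This gives the two usual descriptions
\begin{align*}
T^*G_{d,n}&=G\times^{P_d}u(P_d)\\
&=\{(N,V)\in M_n(K)\times G_{d,n}\mid NK^n\subset V,\ NV=0\},
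\end{align*}
under which the class of $(g,Y)$ corresponds to $(gYg^{-1},gV_0)$. This
variety is irreducible of dimension $2d(n-d)$, and it is closed in
$M_n(K)\times G_{d,n}$.

\subsection{The embedding $\phi$}\label{emb}
Define $\phi:T^*G_{d,n}\to\cG/\cQ$ by
$$\phi(g,Y)=g\,\underline{Y}\,\cQ,\qquad\underline{Y}=I+t^{-1}Y.$$
This is the map of \cite{la}, where $\underline{Y}$ is written as
$\sum_{i\ge0}t^{-i}Y^i$; indeed $Y^2=0$ for $Y\in u(P_d)$.

\smallskip\noindent\textbf{(i) $\phi$ is well defined and
$G$-equivariant.} For $x\in P_d\subset\cQ$ we have
$gx(I+t^{-1}x^{-1}Yx)=g\underline{Y}x$, which represents the same coset as
$g\underline{Y}$. Equivariance is immediate from the formula.

\smallskip\noindent\textbf{(ii) $\phi$ is a locally closed embedding.}
The matrices $\underline{Y}^{\pm1}=I\pm t^{-1}Y$ map $E'$ into itself, so
$\underline{Y}E'=E'$. For $N\in M_n(K)$, let
$\Gamma_N=\{v+t^{-1}Nv\mid v\in K^n\}$ be its graph. Since $E=K^n+tE'$,
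$tE'=V_0+tE$ and $V_0\subset\Gamma_Y$, we get
$$\underline{Y}E=\Gamma_Y+tE'=\Gamma_Y+tE.$$
Now apply $g$, and identify $t^{-1}E/tE$ with $K^n\oplus t^{-1}K^n$. We
find that $\phi$ takes values in $Z_1\subset G_{n,2n}\times G_{n+d,2n}$,
and that
\begin{equation}\label{graph}
\phi(N,V)=(\Gamma_N,\ K^n\oplus t^{-1}V).
\end{equation}
Here $N\mapsto\Gamma_N$ is a standard open chart of $G_{n,2n}$, and
$V\mapsto K^n\oplus t^{-1}V$ is a closed embedding. So $\phi$ is the
restriction to a closed subvariety of a locally closed embedding of
$M_n(K)\times G_{d,n}$. This proves (ii).

\begin{thm}[Lakshmibai \cite{la}]\label{ctgt}
The closure of $\phi(T^*G_{d,n})$ in $\cG/\cQ$ is the affine Schubert
variety $X(\kappa_d)$. The map $\phi$ is a $G$-equivariant isomorphism of
$T^*G_{d,n}$ onto a dense open subvariety of $X(\kappa_d)$.
\end{thm}

\begin{proof}
Let $S$ be the closure of $\phi(T^*G_{d,n})$; it is irreducible of
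dimension $2d(n-d)$. By Lemma \ref{crucial}, the closed subset
$\psi^{-1}(S)$ of $U$ contains the dense subset $\{\det z\ne0\}$, so it is
all of $U$. By Lemma \ref{cell}, $S$ therefore contains $C(\kappa_d)$, and
hence $X(\kappa_d)$. As $X(\kappa_d)$ is closed and also has dimension
$2d(n-d)$, it equals $S$. The second assertion now follows from (i) and
(ii), since a locally closed set is open in its closure.
\end{proof}

\begin{remark}
The properties of $X(\kappa_d)$ that serve as inputs in \cite{la} and
\cite{lrs} now come out as consequences. The pairs
$(\Lambda,\,K^n\oplus t^{-1}V)$ with $V\in G_{d,n}$,
$\Lambda\in G_{n,2n}$ and
$$V\subset\Lambda\subset K^n\oplus t^{-1}V$$
form a $G_{n-d,n}$-bundle over $G_{d,n}$, which is smooth, irreducible and
projective. By \eqref{graph}, the image of $\phi$ is the open subset of
this bundle on which $\Lambda$ is a graph. Hence the bundle is
$X(\kappa_d)$. Since $txE'\subset xE\subset xE'$ for all $x\in\cG$, this
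can be restated as
$$X(\kappa_d)=\{x\cQ\mid E\subset xE'\subset t^{-1}E\},$$
which shows that $X(\kappa_d)$ is stable under $SL_n(A)$.
\end{remark}

\end{document}
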